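\documentclass[12pt,reqno]{amsart}
\usepackage{a4,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\x}{\mathbf x}
\newcommand{\tr}{\widetilde\rho}
\newcommand{\cW}{\mathcal W}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Rigidity of the adapted hyper-K\"ahler structure]{Rigidity of the adapted hyper-K\"ahler structure on the crown domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geatti and Iannuzzi showed that the crown domain $\Xi$ of an irreducible non-compact Hermitian symmetric space $G/K$ carries a unique $G$-invariant adapted hyper-K\"ahler structure. We prove that uniqueness persists when $G$ is replaced by any subgroup acting transitively on $G/K$, such as the solvable group $AN$. This rigidity is global: it fails on every invariant neighbourhood of $G/K$ which is relatively compact in $\Xi$ modulo $G$. For balls of dimension at least two, a group of cohomogeneity one suffices. On the other hand, invariance cannot be dropped in general. On the whole crown of the disc we construct other adapted structures, which are even invariant under a cocompact subgroup of $G$.
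\end{abstract}
\maketitle

\section{Introduction}

A hyper-K\"ahler structure is a Riemannian metric which is K\"ahler for three complex structures $I$, $J$ and $K=IJ=-JI$. If $\omega_I,\omega_J,\omega_K$ are the K\"ahler forms, then $\omega_I-i\omega_K$ is a holomorphic symplectic form for $J$, and $\omega_J+i\omega_K$ is one for $I$.

Invariant hyper-K\"ahler metrics on domains in the cotangent bundle of a Hermitian symmetric space were determined by O.~Biquard and P.~Gauduchon \cite{BiGa97}; see also \cite{DaSz97} and, for a classification in the compact case, \cite{Myk03}. B.~Feix \cite{Fei01} and D.~Kaledin \cite{Kal97} extended every real-analytic K\"ahler metric to a hyper-K\"ahler metric near the zero section of the cotangent bundle. Their extension is singled out by a circle symmetry. B.~Loustau and A.~Sanders \cite[Sect.~6.2]{LoSa17} raised the problem of characterizing it instead by initial conditions on the complexification.

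Let $G/K$ be an irreducible non-compact Hermitian symmetric space, with $G$ connected and of adjoint type, and let $(I_0,\omega_0)$ be its invariant K\"ahler structure. Let $\Xi\subset G^\C/K^\C$ be the crown domain of \cite{AkGi90} and $J_{ad}$ its complex structure. A hyper-K\"ahler structure on a domain $G/K\subset\Xi'\subset\Xi$ is called {\it adapted} if $J=J_{ad}$ and $(I,\omega_I)$ restricts to $(I_0,\omega_0)$ on $G/K$. L.~Geatti and A.~Iannuzzi \cite{GeIa17} constructed a $G$-invariant adapted structure on $\Xi$, which we call {\it standard}. Its form $\omega_J$ has an explicit $G$-invariant potential, which attains its minimum on $G/K$. Their main theorem also asserts that there is no other $G$-invariant adapted structure. The proof of this is given in detail for $SL_2(\R)$ and outlined in general.

Here we ask how much symmetry is needed for uniqueness. Let $G=KAN$ be an Iwasawa decomposition and let $M$ be the centralizer of $A$ in $K$.

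\bigskip\noindent
{\bf Theorem.} {\sl Let $\Xi$ be the crown domain of an irreducible non-compact Hermitian symmetric space $G/K$.

\medskip\noindent
{\bf (a)} Let $H$ be any subgroup of $G$ acting transitively on $G/K$, for instance $H=AN$. Then the standard structure is the only $H$-invariant adapted hyper-K\"ahler structure on $\Xi$.

\medskip\noindent
{\bf (b)} If $G/K$ is a ball of dimension $n\ge2$, the same holds for the non-transitive group $H=U(1)\ltimes N$, where $U(1)$ is the centre of $M$.

\medskip\noindent
{\bf (c)} Let $\Xi'\supset G/K$ be a $G$-invariant domain which is relatively compact in $\Xi$ modulo $G$. Then $\Xi'$ carries families of arbitrarily large dimension of $AN$-invariant adapted hyper-K\"ahler structures.

\medskip\noindent
{\bf (d)} Let $G/K$ be the upper half-plane and let $\lambda>1$. Then $\Xi$ carries non-standard adapted hyper-K\"ahler structures invariant under all real translations and under $z\mapsto\lambda z$. Hence, for a closed subgroup $H\supset N$ of $PSL_2(\R)$, uniqueness holds if and only if $H$ is transitive on $G/K$.}

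\bigskip
By (d), the uniqueness theorem of \cite{GeIa17} becomes false if invariance is simply omitted. We do not know whether non-standard adapted structures exist on the whole of $\Xi$ when $\dim_\C G/K\ge2$.

In view of (c), no argument near $G/K$ alone can prove (a). We first show that the potentials of two adapted structures differ, to leading order, by a Codazzi tensor on $G/K$. The invariant Codazzi tensors are detected by $r$ subspaces of rank one, where $r$ is the rank of $G/K$, and the crowns of these subspaces turn out to be hyper-K\"ahler submanifolds. In rank one we use the Gibbons--Hawking ansatz \cite{GiHa78}, in the Legendre transform version of \cite{HKLR87}. For the disc, rigidity follows by counting the nodal domains of a harmonic function, in the spirit of Rad\'o's lemma on minimal surfaces \cite{Rad33}. For balls, a non-standard metric must degenerate before reaching the boundary of $\Xi$. Deformations of the four-dimensional standard metric with the holomorphic symplectic structure of $I$ kept fixed, a different problem, were studied in \cite{Hit15} and \cite{Biq15}.

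Section 2 reduces the problem to an equation for a potential. Section 3 deals with Codazzi tensors and Section 4 with the Legendre transform. Section 5 treats rank one and contains the proof of (b). Part (a) is proved in Section 6, parts (c) and (d) in Section 7. Appendix A supplies a function needed for (d).

\section{Preliminaries}

We realize $G/K$ as a Siegel domain (see \cite{Sat80}, \cite{FaKo94})
$$D=\{(z,u)\in V^\C\times U:\ \im z-Q(u,u)\in\Omega\},\qquad o=(ie,0).$$
Here $V$ is a Euclidean Jordan algebra with cone $\Omega$, trace form $\langle\,,\rangle$, determinant $\Delta$ and Jordan frame $e_1+\dots+e_r=e$. The map $Q:U\times U\to V^\C$ is Hermitian, $\Omega$-positive and linear in the first variable. One has $N=N_0\ltimes N_1$, where $N_1$ consists of the maps
$$(z,u)\mapsto(z+x+2iQ(u,b)+iQ(b,b),\,u+b),\qquad x\in V,\ b\in U.$$
The group $MAN_0$ acts linearly on $V$ and $U$, preserves $Q$, and multiplies $\Delta$ by constants. Moreover $AN_0$ is simply transitive on $\Omega$, $M$ fixes every $e_j$, and $N_0$ fixes $e_1$.

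There are orthogonal decompositions $V=\bigoplus_{j\le k}V_{jk}$, with $V_{jj}=\R e_j$, and $U=\bigoplus_jU_j$, such that $(t_1,\dots,t_r)\in A\cong\R_{>0}^r$ acts by $t_jt_k$ on $V_{jk}$ and by $t_j$ on $U_j$. Taking $t_j=\pm1$ instead, one obtains a finite central subgroup $F$ of $M$, generated by the sign changes $\epsilon_1,\dots,\epsilon_r$. The slice
$$D_j:=D\cap\big(o+\C e_j\times U_j\big)$$
is a Siegel domain of rank one, that is, a disc or a ball.

\begin{lem}\label{GROUP}
Up to conjugation, a closed subgroup $H\subset G$ which is transitive on $D$ contains a connected transitive subgroup $S$ with Lie algebra $\fh\oplus\fn$, where $\fh\subset\ft\oplus\fa$ projects onto both summands and $\ft\subset\fm$ is abelian.
\end{lem}

\begin{proof}
We recall the standard argument. The identity component $H^0$ is transitive. By the Levi and Iwasawa decompositions it is the product of a connected solvable group $S$ and a compact group. The latter fixes a point, so $S$ is transitive. The identity component of the real Zariski closure of $S$ has the form $T\ltimes S'$, with $T$ a compact torus and $S'$ split solvable. Again $S'$ is transitive. Being conjugate to a subgroup of $AN$, it may be assumed to equal $AN$. After a further conjugation by $AN$, the torus $T$ fixes $o$, so $T\subset M$. Finally, $S$ and its Zariski closure have the same derived algebra, which is $\fn$. Transitivity implies that $\fh$ projects onto $\fa$.
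\end{proof}

From now on $S$ denotes such a group. We fix $\delta\in\fh$ whose $\fa$-component is the vector field $(-2z,-u)$. We let $C$ be the closure of $F\exp\ft$, a compact abelian subgroup of $M$ normalizing $S$.

\medskip
The crown domain is $G$-equivariantly biholomorphic to $D\times\overline D$, with $D$ embedded diagonally \cite{BHH03}. We write its points as $(z,u;w,u')$, where $(z,u)$ and $(\bar w,\bar u')$ lie in $D$, and set
$$y:=\frac{z-w}{2i}-Q(u,\bar u')\in\Omega+iV,\qquad\kappa:=-\log\Delta(y),\qquad\Theta:=d(\partial_2\kappa).$$
Here $\partial_2$ is the differential in the second factor. After rescaling $\omega_0$, which does not affect the theorem, the holomorphic symplectic form $i\Theta$ restricts to $\omega_0$ on $D$.

Let $\{\,,\}$ be the Poisson bracket of $\Theta$. It involves holomorphic derivatives only, and $\{z,w\}=1$ if $\Theta=dz\wedge dw$. A K\"ahler form $\omega_J=i\partial\bar\partial\rho$ is part of a hyper-K\"ahler structure with $\omega_I-i\omega_K=i\Theta$ if and only if, in holomorphic coordinates,
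\begin{equation}\label{HK}
4\{\rho_{\bar\mu},\rho_{\bar\nu}\}=\overline{\Theta_{\mu\nu}}\qquad\text{for all }\mu,\nu.
\end{equation}
Indeed, (\ref{HK}) says that each tangent space has a Darboux basis in which $2\rho_{\mu\bar\nu}=\delta_{\mu\nu}$. The resulting almost complex structures are integrable because the three forms are closed \cite[Lemma 6.8]{Hit87}.

In the next definition and in Lemma \ref{CODAZZI}, $z=(z_j)$ denotes arbitrary local coordinates on $D$, and $w$ the conjugate coordinates on $\overline D$. We put $a:=z-\bar w$, so that $D=\{a=0\}$, and $\kappa_{jk}:=\partial_{z_j}\partial_{w_k}\kappa$.

\begin{defi}
A {\rm normalized potential} is a germ along $D$ of a real-analytic real solution of $(\ref{HK})$ such that $\rho=\frac12\sum\kappa_{jk}a_j\bar a_k+O(|a|^3)$.
\end{defi}

\begin{lem}\label{NORMAL}
Consider an adapted structure on $\Xi$ which is invariant under $S$, or under the group in part {\rm(b)}. Then $\omega_I-i\omega_K=i\Theta$, and $\omega_J$ has a unique normalized potential.
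\end{lem}

\begin{proof}
The restriction $\beta$ of $\omega_J+i\omega_K$ to $D$ is a holomorphic $2$-form. By translation invariance its coefficients are entire functions of $u$ alone. It is also invariant under the linear contraction $\exp\delta$, or under $u\mapsto e^{it}u$. In either case $\beta=0$. So the holomorphic forms $\omega_I-i\omega_K$ and $i\Theta$ have the same restriction to the maximally totally real submanifold $D$, and they coincide.

The metric is Ricci-flat and K\"ahler, hence it has real-analytic local potentials $\rho$. Since $\omega_J|_D=0$, the form $d^c\rho|_D$ is closed. Therefore $\rho$ agrees to first order along $D$ with the real part of a holomorphic function. That real part is unique, and by subtracting it we obtain a well defined germ $\rho=O(|a|^2)$. Its quadratic term is determined by the metric along $D$. This metric is the given one on $TD$ and satisfies $TD\perp JTD$, which yields the stated expansion.
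\end{proof}

The normalized potential inherits the symmetries of the structure and, by analyticity, determines it on all of $\Xi$. We denote by $\rho_0$ the normalized potential of the standard structure. By \cite{GeIa17} it is a $G$-invariant function on the whole of $\Xi$. Since $I$ is determined pointwise by $\omega_J$ and $\Theta$, any strictly plurisubharmonic solution of (\ref{HK}) with the same Levi form as $\rho_0$ at the points of $D$ defines an adapted structure.

\section{Codazzi tensors}

Let $\rho\ne\rho'$ be normalized potentials, and let $m\ge3$ be the largest integer such that $\sigma:=\rho'-\rho=O(|a|^m)$ along $D$. To first order $a$ transforms as a tangent vector, so the part of $\sigma$ of degree $m$ in $a$ is a non-zero tensor field on $D$. We call it the {\it leading term} of $\sigma$. A real-analytic section $p$ of $S^m(T^{1,0}D)^*$ is a {\it Codazzi tensor} if $\nabla^{1,0}p$ is totally symmetric, where $\nabla$ is the Levi-Civita connection. We view $p$ as a polynomial in $a$.

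\begin{lem}\label{CODAZZI}
The leading term of $\sigma$ is $\re p$, for a Codazzi tensor $p$.
\end{lem}

\begin{proof}
Take K\"ahler normal coordinates at a point of $D$, and let $O(k)$ denote vanishing to order $k$ at that point. Then $\kappa_{jk}$ and the coefficients $\kappa^{jk}=\{z_j,w_k\}$ are $\delta_{jk}+O(2)$. Also $\rho=\frac12|a|^2+\rho_3+O(4)$, with $\rho_3$ a cubic in $a,\bar a$. Among the equations (\ref{HK}) are
\begin{align}
4\textstyle\sum_{l,n}\kappa^{ln}(\rho_{z_l\bar z_j}\rho_{w_n\bar w_k}-\rho_{w_n\bar z_j}\rho_{z_l\bar w_k})&=\overline{\kappa_{jk}},\label{E1}\\
\textstyle\sum_{l,n}\kappa^{ln}(\rho_{z_l\bar w_j}\rho_{w_n\bar w_k}-\rho_{w_n\bar w_j}\rho_{z_l\bar w_k})&=0.\label{E2}
\end{align}
On functions of $a$, both $\partial_{z_k}\partial_{\bar z_j}$ and $\partial_{w_j}\partial_{\bar w_k}$ act as $\partial_{a_k}\partial_{\bar a_j}$. So the terms of order one in (\ref{E1}) say that $\rho_3$ is pluriharmonic in $a$. Next subtract the equations (\ref{E1}) for $\rho$ and $\rho'$. The terms of order $m-2$ say that the leading term of $\sigma$ is pluriharmonic in $a$. As the point was arbitrary, it has the form $\re p$ everywhere.

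It follows that
$$\rho'_{w_n\bar w_k}=\tfrac12\delta_{nk}+O(2),\qquad\sigma_{w_n\bar w_k}=O(m-1),$$
while $\sigma_{z_l\bar w_j}=O(m-2)$ and $\rho_{z_l\bar w_j}$ vanishes at the origin. Subtracting the equations (\ref{E2}) now gives $\sigma_{z_k\bar w_j}-\sigma_{z_j\bar w_k}=O(m)$. In the coordinates $(z,a)$ this reads $(\partial_{z_k}\partial_{a_j}-\partial_{z_j}\partial_{a_k})\sigma=O(m)$. Thus $\partial_{z_k}\partial_{a_j}p=\partial_{z_j}\partial_{a_k}p$ at $z=0$, which is the Codazzi equation.
\end{proof}

\begin{remark}
{\rm The centre of $K$ fixes no non-zero element of $S^m(T_o^{1,0}D)^*$. So Lemmas \ref{NORMAL} and \ref{CODAZZI} already give a complete proof of the uniqueness statement in \cite{GeIa17}.}
\end{remark}

\begin{lem}\label{TENSORS}
Let $p$ be an $S$-invariant Codazzi tensor of degree $m\ge3$.
\begin{itemize}
\item[(i)] Its value $p_o$ at $o$ is $C$-invariant.
\item[(ii)] On $T_oD_j=\C\times U_j$ one has $p_o(a_0,b)=c\,a_0^m+q_j(b)\,a_0^{m-2}$, for a constant $c$ and a holomorphic quadratic form $q_j$.
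\item[(iii)] If $p_o$ vanishes on every $T_oD_j$, then $p=0$.
\end{itemize}
\end{lem}

\begin{proof}
Extend the coefficients of $p$ holomorphically to a neighbourhood of $o$ in $\Xi$, and restrict to the leaf $\{w=-ie,\ u'=0\}$, with coordinates $(y,u)$. On this leaf the extended connection is flat, and the derivatives of $\kappa$ in the second factor are affine coordinates (cf.\ \cite{LoSa17}). These are
\begin{equation}\label{AFFINE}
\langle y^{-1},x\rangle\quad(x\in V),\qquad\langle y^{-1},Q(u,b)\rangle\quad(b\in U).
\end{equation}
By the Codazzi equation, $p$ is the $m$-th derivative of a holomorphic germ $f$ in these coordinates. The germ is unique modulo the space $\mathcal P$ of polynomials of degree less than $m$.

Put $\fs_0=\fh\oplus\fn_0$. For $X\in\fs_0$, adding to $X$ the complex translation by $iXe$ gives a field tangent to the leaf, where it equals $(Xy,Xu)$. We still call it $X$. Likewise $\fn_1^\C$ contains fields which restrict to the derivatives $\partial_b$ in the variable $u$, for $b\in U$. All these fields preserve $p$ and are linear in the coordinates (\ref{AFFINE}). Hence they map $f$ into $\mathcal P$.

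The field $\delta$ is diagonalizable on $\mathcal P$. Its eigenvalues on the two groups of coordinates (\ref{AFFINE}) have real parts $2$ and $1$, respectively. So we may change $f$ by a polynomial to make $\delta f$ constant. Then $[\delta,X]=\lambda X$ implies $\delta(Xf)=\lambda Xf$. Now ${\rm ad}\,\delta$ is diagonalizable, with $\re\lambda=0$ on $\fs_0^\C$ and $\re\lambda=1$ on the fields $\partial_b$. Therefore $Xf$ is constant for $X\in\fs_0$, and $\partial_bf=\langle y^{-1},Q(u,Bb)\rangle$ for an antilinear map $B$ of $U$. Thus
$$f=f_0(y)+\tfrac12\langle y^{-1},q(u,u)\rangle,\qquad q(u,b):=Q(u,Bb)=q(b,u).$$
Here $Xf_0$ is constant for $X\in\fs_0$, and $q$ is $\fs_0$-equivariant.

It follows that $[\fs_0,\fs_0]=\fn_0$ annihilates $f_0$. Since $\ft$ kills the $e_j$, we get $f_0(\sum y_je_j)=\sum c_j\log y_j$, up to a constant. So $f_0$ is determined by the $c_j$, and it is $M$-invariant. The two components of an element of $\fh$ commute and act semisimply, one with imaginary and one with real eigenvalues. Hence $q$ is equivariant under $\ft$ and $\fa$ separately. In particular $q(U_j,U_k)\subset V_{jk}^\C$, so $q$ is also $F$-equivariant. This proves (i).

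In the leaf, $D_j$ corresponds to the points $y=e+(\eta^{-1}-1)e_j$, $u=b/\eta$, with $b\in U_j$. They form an affine subspace with affine coordinates $(\eta,b)$, on which
$$f=-c_j\log\eta+\langle e,q(b,b)\rangle/2\eta+{\rm const}.$$
Expanding at $(1,0)$ gives (ii). Under the assumption of (iii), all $c_j$ vanish, and $\langle e,q\rangle$ vanishes on each $U_j\times U_j$. It also vanishes on $U_j\times U_k$ for $j\ne k$, because $V_{jk}\perp e$. Since $\langle e,Q\rangle$ is positive definite, $B=0$. So $f$ is constant and $p=0$.
\end{proof}

\begin{prop}\label{EXTRA}
Every $S$-invariant normalized potential $\rho$ is invariant under $AN$ and under $F$.
\end{prop}

\begin{proof}
Let $g\in C$ have finite order $k$. Then $\rho\circ g$ is again an $S$-invariant normalized potential. Suppose that $\sigma=\rho\circ g-\rho$ is non-zero, with leading term $\re p$. Since $\sum_{j=0}^{k-1}\sigma\circ g^j=0$, Lemma \ref{TENSORS}(i) gives $kp_o=0$. Then $p=0$ by transitivity, a contradiction. Elements of finite order are dense in $C$, so $\rho$ is $C$-invariant. Finally, $\fa\subset\fh+\ft$.
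\end{proof}

\section{The Legendre transform}

Take local holomorphic coordinates $(\eta,\theta,\zeta)$ in which
\begin{equation}\label{DARBOUX}
\Theta=\tfrac1{2i}\,d\eta\wedge d\theta+\Theta',
\end{equation}
where $\Theta'$ is a constant symplectic form in the variables $\zeta=(\zeta_\alpha)$. Put $W=\im\theta$. Let $\rho$ be independent of $\re\theta$, with $\rho_{WW}>0$, and set
$$v:=\rho_W,\qquad\x=(x_1,x_2,v):=(\re\eta,\im\eta,v),\qquad R:=|\x|.$$
The {\it Legendre transform} of $\rho$ is $\tr:=\rho-vW$, regarded as a function of $(\x,\zeta)$. One recovers $\rho$ from $W=-\tr_v$. The following is a form of the constructions in \cite{GiHa78} and \cite{HKLR87}.

\begin{lem}\label{HARMONIC}
If there are no variables $\zeta$, then $\rho$ solves $(\ref{HK})$ if and only if $\tr$ is harmonic in $\x$. In general, the equations $(\ref{HK})$, written in terms of $\tr$, are unchanged when a harmonic function of $\x$ is added to $\tr$.
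\end{lem}

\begin{proof}
Let $\{\,,\}'$ be the bracket of $\Theta'$ at fixed $\x$, and put $\mathcal Df:=f_\eta+\{W,f\}'$. For functions of $(\x,\zeta)$ the chain rule gives
$$\{f,g\}=\{f,g\}'+(g_v\,\mathcal Df-f_v\,\mathcal Dg)/W_v.$$
Moreover $\rho_{\bar\theta}=iv/2$, $\rho_{\bar\eta}=\tr_{\bar\eta}$ and $\rho_{\bar\alpha}=\tr_{\bar\alpha}$. So the equations (\ref{HK}) containing $\rho_{\bar\theta}$ are $4\mathcal D\tr_{\bar\eta}=W_v$ and $\mathcal D\tr_{\bar\alpha}=0$, that is,
$$4\tr_{\eta\bar\eta}+\tr_{vv}=4\{\tr_v,\tr_{\bar\eta}\}',\qquad\tr_{\eta\bar\alpha}=\{\tr_v,\tr_{\bar\alpha}\}'.$$
Given these, the other equations become
\begin{equation}\label{FIBRE}
4\{\tr_{\bar\alpha},\tr_{\bar\beta}\}'=\overline{\Theta'_{\alpha\beta}},\qquad4\{\tr_{\bar\alpha},\tr_{\bar\eta}\}'=\tr_{\bar\alpha v}.
\end{equation}
Both assertions follow.
\end{proof}

Replacing $W$ by $W+\psi(\eta,\zeta)$ only subtracts the fixed function $v\psi$ from $\tr$. So the second assertion holds for such a $W$ as well.

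\section{The rank-one case}

Let $D=\{\im z>|u|^2\}\subset\C\times\C^{n-1}$. Then (\ref{DARBOUX}) holds on $\Xi$ with
$$\eta=1/y,\qquad\theta=(z+w)/2,\qquad\Theta'=\textstyle\sum_jd(\sqrt\eta\,u_j)\wedge d(\sqrt\eta\,u'_j).$$
Set
$$W:=\im\theta-\tfrac12(|u|^2-|u'|^2),\quad b:=\tfrac1{\sqrt2}(u-\bar u'),\quad P:=\re\tfrac1\eta,\quad L:=P-|b|^2.$$
Then $\im z-|u|^2=L+W$ and $\im\bar w-|u'|^2=L-W$. The functions $(\eta,W,b)$ are global coordinates on the space of $N$-orbits, and
$$N\backslash\Xi=\{|W|<L\}.$$
The group $A$ acts by $(t^{-2}\eta,t^2W,tb)$. In the variables $(\x,b)$, the submanifold $D$ corresponds to $b=0$ and to the {\it axis} $\{x_1>0,\ x_2=v=0\}$.

Suppose that $\rho$ is an $N$-invariant normalized potential of a structure defined on all of $\Xi$. Then $\partial v=-2i\,\partial\rho_{\bar\theta}$ is expressed by $\omega_J$, and $\Xi$ is simply connected. Hence $v$ extends to an $N$-invariant real-analytic function on $\Xi$, and
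\begin{equation}\label{MONOTONE}
\partial v/\partial W=4\rho_{\theta\bar\theta}>0\quad\text{everywhere.}
\end{equation}

\begin{prop}\label{DISC}
Let $n=1$. The normalized potential of an $AN$-invariant adapted structure on $\Xi$ satisfies $\tr=1-PR$, that is, $\rho=1-|\eta|\sqrt{P^2-W^2}$.
\end{prop}

\begin{proof}
By (\ref{MONOTONE}), the map $(\eta,W)\mapsto\x$ is a diffeomorphism of $N\backslash\Xi$ onto an open cone in $\{x_1>0\}$. By Lemma \ref{HARMONIC} and analyticity, $W$ is harmonic on this cone. It is homogeneous of degree $-1$. The function $W_0:=Pv/R$ has the same two properties. The normalization of $\rho$ reads $\rho=\frac12(x_1^2W^2+x_2^2/x_1^2)+\dots$, so $W-W_0$ vanishes to second order on the axis.

Write $\eta=|\eta|e^{i\phi}$ and $v=|\eta|\sinh s$. Then $(\phi,s)$ are conformal coordinates on the unit hemisphere, ranging over the strip $\Sigma=\{|\phi|<\pi/2\}$. Our cone corresponds to a domain $\Sigma'\subset\Sigma$. Put $\nu:=W/P$. The map $(\phi,s)\mapsto(\phi,\nu)$ identifies $\Sigma'$ with the rectangle $\{|\phi|<\pi/2,\ |\nu|<1\}$, and $\nu$ increases with $s$. The function
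$$f:=R(W-W_0)=\cos\phi\,\cosh s\,(\nu-\tanh s)$$
is harmonic in $(\phi,s)$ on $\Sigma'$ and vanishes to second order at the origin.

\medskip\noindent
{\it Claim.} In the rectangle, every component $E$ of $\{f>0\}$ contains a segment $\{\phi_0\}\times[\nu_0,1)$.

\medskip\noindent
{\it Proof of the claim.} Suppose first that the closure of $E$ in $\Sigma$ lies in $\Sigma'$. Let $f_E$ be $f$ on $E$ and zero elsewhere. On $\Sigma$ one has $0\le f_E\le e^{-s}\cos\phi$, so $f_E$ is continuous and subharmonic on the plane. Hence $\mu(s):=\int f_E\cos\phi\,d\phi$ satisfies $\mu''\ge\mu$ as a distribution. Equivalently, $e^s\mu$ is a convex function of $e^{2s}\in(0,\infty)$. It is bounded, and therefore non-increasing.

Fix $\phi$ and let $s\to-\infty$. Either $(\phi,s)$ eventually leaves $\Sigma'$, or $\nu\to-1$. In both cases $e^sf_E\to0$. By dominated convergence $e^s\mu\to0$. So $\mu\equiv0$, which is absurd.

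Thus some sequence $(\phi_k,s_k)$ in $E$ converges to a point $(\phi_0,s_0)$ of $\Sigma\setminus\Sigma'$. Along it $|\nu_k|\to1$, and $\nu_k>\tanh s_k$ forces $\nu_k\to1$. Fix $\nu_0$ with $\tanh s_0<\nu_0<1$. On the segment $\{\phi_k\}\times[\nu_0,\nu_k]$ one has $s\le s_k$, so this segment lies in $E$ for large $k$. In the limit, $s\le s_0$ on $\{\phi_0\}\times[\nu_0,1)$. Hence $f>0$ there, and this segment lies in $E$ too. The claim is proved.

\medskip
It follows that the subset $\{f>0\}\cup\{\nu\ge1\}$ of the $(\phi,\nu)$-plane is path connected. By symmetry, so is the disjoint set $\{f<0\}\cup\{\nu\le-1\}$. If $f\not\equiv0$, there are four consecutive nodal sectors at the origin, with signs $+,-,+,-$. Join the two positive sectors inside the first set, and the two negative ones inside the second. This gives two closed plane curves which meet only at the origin and cross there, which is impossible.

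Hence $W=W_0$. Then $\tr-(1-PR)$ is a harmonic function of $\eta$ alone. It vanishes to second order for real $\eta$, so it is zero.
\end{proof}

Now let $n\ge2$. The fixed set $\{u=u'=0\}$ of $F$ is the crown of a disc. It is a hyper-K\"ahler submanifold for every $F$-invariant structure, and it meets every $G$-orbit. The function $|\eta|^2(L^2-W^2)$ depends only on the distance between the two points of $D$, so it is $G$-invariant. Proposition \ref{DISC} therefore gives
\begin{equation}\label{STANDARD}
\rho_0=1-|\eta|\sqrt{L^2-W^2},\qquad\tr_0=1-LR.
\end{equation}

\begin{lem}\label{PATH}
Let $\rho$ be an $N$-invariant normalized potential of a structure defined on $\Xi$. Assume that $-\tr_v$ extends to a real-analytic function $\cW(\x,b)$, defined for $\x$ near the axis and for all $b$. Consider a path in this domain which starts on the axis, with $b=0$. If $|\cW|<L$ along the path, then $\cW_v>0$ along it.
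\end{lem}

\begin{proof}
The function $v(\eta,\cW(\x,b),b)$ is real-analytic near the path. Near the initial point it equals the third coordinate of $\x$, so it does so near the whole path. Differentiate this identity and use (\ref{MONOTONE}).
\end{proof}

\begin{prop}\label{BALL}
Let $n\ge2$. Every $AN$-invariant adapted structure on $\Xi$ is standard.
\end{prop}

\begin{proof}
By Propositions \ref{EXTRA} and \ref{DISC}, $\tr$ is even in $b$ and $\tr(\x,0)=1-PR$. For $\lambda>0$, the map $(\eta,\theta,u,u')\mapsto(\eta,\lambda^2\theta,\lambda u,\lambda u')$ multiplies $\Theta$ by $\lambda^2$. By this and Lemma \ref{HARMONIC},
$$\lambda^{-2}\tr(\x,\lambda b)+(1-\lambda^{-2})(1-PR)$$
is the Legendre transform of an $AN$-invariant solution of (\ref{HK}) near $D$. This solution differs from $\rho$ by $O(|b|^4)$, so it equals $\rho$ by Lemma \ref{TENSORS}(ii). Consequently
$$\tr=1-PR+R\,k_\x(b),$$
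where $k_\x$ is a real quadratic form, equal to $|b|^2$ on the axis.

Restrict to $\eta=1$, where $R^2=1+v^2$. Write $k_\x(b)={}^tb\,\mathsf H\bar b+\re({}^tb\,\mathsf Bb)$, with $\mathsf H(v)$ Hermitian and $\mathsf B(v)$ symmetric. Apply the first equation in (\ref{FIBRE}) to $\tr-\frac v2(|u|^2-|u'|^2)$, which is the transform with respect to $\im\theta$. For the variables $u_j,u'_k$ it gives $(R\mathsf H+v)(R\mathsf H-v)-R^2\mathsf B\overline{\mathsf B}=1$, that is,
$$\mathsf H^2=1+\mathsf B\overline{\mathsf B}.$$
Suppose that $\mathsf B=v^l\mathsf B_l+v^{l+1}\mathsf B_{l+1}+\dots$, with $\mathsf B_l\ne0$. Then $l\ge1$ and
$$k_\x(b)-|b|^2=\re({}^tb\,\mathsf Bb)+\tfrac12v^{2l}|\mathsf B_lb|^2+O(v^{2l+1}).$$
If $l\ge2$, choose a unit vector $b_0$ with $\re({}^tb_0\mathsf B_lb_0)>0$. If $l=1$, choose it so that ${}^tb_0\mathsf B_1b_0$ is imaginary and non-zero. Replacing $b_0$ by $ib_0$ if necessary, we may then assume $\re({}^tb_0\mathsf B_2b_0)\ge0$. In both cases
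$$\varphi(v):=R\,(k_\x(b_0)-1)=cv^j+O(v^{j+1}),\qquad c>0,\quad j\ge2.$$
For $b=tb_0$ one has $L=1-t^2$ and $\cW=Lv/R-t^2\varphi'(v)$.

Fix a small $\varepsilon$ with $\varphi'>0$ on $(0,\varepsilon]$. Then fix $t<1$ so close to $1$ that $\cW<0$ at $v=\varepsilon$. Since $\cW<L$ on $[0,\varepsilon]$ and $\cW=0$ at $v=0$, there is $v_1>0$ such that $|\cW|<L$ on $[0,v_1]$ and $\cW<0$ at $v_1$. Move $b$ radially from $0$ to $tb_0$ with $v=0$, so that $\cW=0$, and then move $v$ from $0$ to $v_1$. By Lemma \ref{PATH}, $\cW$ increases on $[0,v_1]$, a contradiction.

So $\mathsf B=0$ and $\mathsf H=1$. Hence $\rho=\rho_0$ on $\{\eta=1\}$, as well as on $\{b=0\}$. If $\rho\ne\rho_0$, the leading term $\re(ca_0^m+q_1(b)a_0^{m-2})$ of the difference at $o$ would vanish for $a_0\in i\R$ and for $b=0$. This forces $c=0$ and $q_1=0$, which is impossible.
\end{proof}

\noindent{\bf Proof of part (b).}
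Let $\rho$ be the normalized potential of an adapted structure on $\Xi$ invariant under $U(1)\ltimes N$. The circle acts by $u\mapsto e^{it}u$ and contains $F$. By Lemma \ref{HARMONIC}, applied on $\{u=u'=0\}$, the function $h(\x):=\tr(\x,0)-(1-PR)$ is harmonic near the axis. It vanishes there to third order. By the same lemma, $\tr_0+h$ is the transform of a normalized potential, which has the same invariance as $\rho$ and agrees with it for $b=0$.

Suppose these two potentials were different, with leading term $\re p$. At the points of $D$ with $u=0$, circle invariance gives $p=ca_0^m$, and the agreement for $b=0$ gives $c=0$. These points meet all $N$-orbits, so $p=0$, a contradiction. Hence $\tr=\tr_0+h$, and by (\ref{STANDARD})
$$\cW=Lv/R-h_v.$$

Suppose that $h\not\equiv0$, and let $m\ge3$ be its order along the axis. Conjugating by $A$, we may assume that $h=\re\big(c(x_2+iv)^m\big)+\dots$ on the plane $x_1=1$, with $c\ne0$. Let $\varrho$ be the distance from the axis. Along a suitable ray in this plane, for small $\varrho$,
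$$h_{vv}\ge c_1\varrho^{m-2},\qquad|h_v|\le c_2\varrho^{m-1},\qquad c_1,c_2>0.$$
Take $\varrho_0$ small and put $L_0=4c_2\varrho_0^{m-1}$. First move $b$ radially, with $\x=(1,0,0)$, until $L=L_0$. Then move $\x$ along the ray up to $\varrho=\varrho_0$, adjusting $|b|$ so that $L=L_0$. Along this path $|\cW|<L$. At its end $\cW_v\le L_0-c_1\varrho_0^{m-2}<0$, which contradicts Lemma \ref{PATH}. So $h=0$ and $\rho=\rho_0$. \qed

\section{Proof of the rigidity statement}

We return to arbitrary rank. Let $\Xi_j=D_j\times\overline{D_j}\subset\Xi$.

\begin{lem}\label{SPLIT}
For every $AN$-invariant adapted structure on $\Xi$, each $\Xi_j$ is a hyper-K\"ahler submanifold.
\end{lem}

\begin{proof}
The structure is $F$-invariant by Proposition \ref{EXTRA}. So the common fixed set $Y$ of the $\epsilon_k$, $k\ne j$, is a hyper-K\"ahler submanifold. As a holomorphic symplectic manifold, $Y=Y_1\times\dots\times Y_r$, where $Y_j=\Xi_j$ and the other factors are crowns of half-planes. On $Y$ one has $y=\sum y_le_l$.

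The Iwasawa algebras $\fs_l$ of the factors are commuting subalgebras of $\fa\oplus\fn$, and $\dim_\R\fs_l=\dim_\C Y_l$. Each consists of a dilation and a Heisenberg algebra, possibly one-dimensional, whose centre is spanned by the translation $\xi_l$ along $e_l$. Hence, for a linear form $\vartheta$ on $\fs_l^\C$, the skew form $\vartheta([\,\cdot\,,\cdot\,])$ is non-degenerate whenever $\vartheta(\xi_l)\ne0$.

Near $D$ the K\"ahler forms have the $AN$-invariant real primitives given by
$$\vartheta_I-i\vartheta_K=i\,\partial_2\kappa,\qquad\vartheta_J=\tfrac i2(\bar\partial\rho-\partial\rho).$$
Put $\x_l:=(\vartheta_I,\vartheta_J,\vartheta_K)(\xi_l)\in\R^3$. As $(\vartheta_I-i\vartheta_K)(\xi_l)=1/(2y_l)$, the vectors $\x_l$ are pairwise linearly independent on a non-empty open subset of $Y$. Fix a point $x$ of this subset, and fix $k\ne j$.

Let $I'$ be the complex structure in the span of $I,J,K$ which has the direction of $\x_k(x)$. Its holomorphic symplectic form is $d\vartheta$, where $\vartheta$ is a complex combination of the three primitives. At $x$ one has $\vartheta(\xi_k)=0$, and $\vartheta(\xi_l)\ne0$ for $l\ne k$. By invariance, $d\vartheta(X,X')=\vartheta([X,X'])$ for vector fields in $\bigoplus\fs_l$.

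Extend evaluation at $x$ to a complex linear map $\bigoplus\fs_l^\C\to(T_xY,I')$. By the above, it maps $\bigoplus_{l\ne k}\fs_l^\C$ onto a symplectic subspace of complex codimension two. It maps $\fs_k^\C$ to an isotropic subspace of the symplectic complement, hence into a complex line. So $\fs_k\cdot x$ lies in a quaternionic line. This line contains $\fs_k\cdot x+J(\fs_k\cdot x)=T_xY_k$, and therefore equals it.

By analyticity the distributions $TY_k$, $k\ne j$, are quaternionic on all of $Y$. Then so is the $\Theta$-orthogonal complement of their sum, which is $TY_j$.
\end{proof}

\noindent{\bf Proof of part (a).}
The stabilizer of the structure in $G$ is closed and transitive on $D$. By Lemma \ref{GROUP} we may assume that it contains $S$. By Lemma \ref{NORMAL} and Proposition \ref{EXTRA}, the structure has a normalized potential $\rho$ and is $AN$-invariant.

By Lemma \ref{SPLIT}, both this structure and the standard one induce adapted structures on the whole crown $\Xi_j$ of $D_j$. These are invariant under the Iwasawa group of $D_j$. Propositions \ref{DISC} and \ref{BALL} show that $\rho=\rho_0$ on $\Xi_j$ near $D_j$, for every $j$. If $\rho\ne\rho_0$, the leading term of $\rho-\rho_0$ would give a non-zero $AN$-invariant Codazzi tensor vanishing on every $T_oD_j$. This contradicts Lemma \ref{TENSORS}(iii). \qed

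\section{Non-standard adapted structures}

\noindent{\bf Proof of part (c).}
Consider the complex translations $(z,w)\mapsto(z+\theta e_1,w+\theta e_1)$. The contraction of $\Theta$ with their generator is $-\frac1{2i}d\eta$, where $\eta:=\langle y^{-1},e_1\rangle$. By Darboux's theorem there are local coordinates as in (\ref{DARBOUX}) in which the generator is $\partial_\theta$. Inversion preserves $\Omega+iV$, so $\re\eta>0$.

Let $v$ be the derivative of $\rho_0$ along imaginary translations. Then $\x$ is a globally defined submersion $\Xi\to\{x_1>0\}$, which maps $D$ into the axis. It is $N$-invariant, since $e_1$ is central in $\fn$, and $A$ multiplies it by $t_1^{-2}$.

For a complex polynomial $\varphi$ vanishing to third order at $0$, put
$$h(\x):=\re\varphi\Big(\frac{x_2+iv}{R+x_1}\Big).$$
The argument of $\varphi$ is a stereographic coordinate. So $h$ is harmonic, homogeneous of degree zero, and vanishes to third order on the axis. Let $\Psi$ be the map which translates each point of $\Xi$ by $\theta=-ih_v(\x)$. It commutes with $AN$ and fixes $D$ pointwise.

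The closure of $\Xi'$ in $\Xi$ is compact modulo $AN$. Hence, if $\varphi$ has bounded degree and small coefficients, $\Psi$ has an equivariant inverse on $\Xi'$ which is close to the identity. Define $\rho$ on $\Xi'$ by
$$\rho\circ\Psi=\rho_0+h-vh_v.$$
Its Legendre transform is $\tr_0+h$. By Lemma \ref{HARMONIC}, $\rho$ is an $AN$-invariant solution of (\ref{HK}), and its germ along $D$ is normalized. Its Levi form is non-degenerate by (\ref{HK}), hence positive on $\Xi'$. The structure determines $\rho$, and thus $h$. So different polynomials give different adapted structures. \qed

\medskip
To reach the whole crown of the half-plane we use the next lemma, which is proved in Appendix A. Write $\x'=(x_2,v)$.

\begin{lem}\label{TAU}
For every $\lambda>1$ there is a smooth real function $\tau$ on $\R^2\setminus\{0\}$, with $\tau(\lambda\x')=\tau(\x')$, such that
\begin{itemize}
\item[(i)] $|\x'|\,\tau_v+|\tau|>0$;
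\item[(ii)] $v\,\tau(0,v)>0$ for $v\ne0$;
\item[(iii)] $\tau$, $x_2\tau$ and $v\tau$ have mean zero on every circle centred at $0$.
\end{itemize}
\end{lem}

\noindent{\bf Proof of part (d).}
We use the notation of Section 5, with $n=1$. Let $\Phi$ be the Poisson integral of $\tau/|\x'|$ on $\{x_1>0\}$. It is smooth up to the boundary away from $0$, and $\Phi(\lambda\x)=\Phi(\x)/\lambda$. At a point of the axis the Poisson kernel is radial, and its derivatives in $x_2$ and $v$ are radial functions times linear ones. So by (iii), $\Phi$ vanishes to second order on the axis.

Extend $\tau$ to the half-space as $R\Phi$, and consider the harmonic function
$$W:=Pv/R+\varepsilon\Phi,\qquad\varepsilon>0.$$
Since $P=x_1/(R^2-v^2)$, one finds
$$R^3W_v=x_1+\varepsilon(R^2\tau_v-v\tau),\qquad|W|\le P\iff x_1\ge\varepsilon(R|\tau|+v\tau).$$
Thus $R^2W_v\ge\varepsilon(R\tau_v+|\tau|)$ wherever $|W|\le P$.

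The punctured closed half-space is compact modulo $\x\mapsto\lambda\x$. So by (i) there is $c>0$, independent of $\varepsilon$, such that $R\tau_v+|\tau|>0$ for $x_1\le cR$. For $x_1\ge cR$ one has $R^2W_v\ge c-O(\varepsilon)$. Hence, for small $\varepsilon$, we have $W_v>0$ wherever $|W|\le P$. For fixed $\eta$ and large $\pm v$, condition (ii) gives $\pm W>P$. It follows that, for fixed $\eta$, the function $W$ takes each value in $(-P,P)$ exactly once. So $\x\mapsto(\eta,W)$ maps $\{|W|<P\}$ diffeomorphically onto the whole of $N\backslash\Xi$.

Choose a harmonic function $\tr$ on the half-space with $\tr_v=-W$. To obtain one, integrate in $v$ and correct by solving a Poisson equation in $\eta$. By Lemma \ref{HARMONIC}, $\rho:=\tr+vW$ solves (\ref{HK}) on $\Xi$. Its Levi form satisfies
$$\rho_{\theta\bar\theta}=\frac1{4W_v},\qquad\rho_{\eta\bar\theta}=-\frac{iW_\eta}{2W_v},\qquad\rho_{\eta\bar\eta}\rho_{\theta\bar\theta}-|\rho_{\eta\bar\theta}|^2=\frac1{16}.$$
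It is therefore positive, and invariant under $N$ and $z\mapsto\lambda z$. At the points of $D$ it agrees with the Levi form of $\rho_0$. So it defines an adapted structure. This structure determines $dv$, and $v=0$ on $D$, so it determines $W(\x)$. As $\Phi\not\equiv0$, it is not standard, and different $\varepsilon$ give different structures.

Finally, a closed subgroup of $PSL_2(\R)$ containing $N$ is $N$, $\lambda^{\mathbb Z}\ltimes N$, $AN$ or the whole group. Together with (a), this gives the last assertion. \qed

\section{Appendix A: proof of Lemma \ref{TAU}}

Let $2T=\log\lambda$. We take $\tau$ even in $x_2$, and use the coordinates $(t,s)$ given by $|x_2|=e^t$ and $v=e^t\sinh s$. Then $|\x'|\partial_v=\partial_s$ and $\ell:=\log|\x'|=t+\log\cosh s$. On circles the angular measure is $ds/\cosh s$, and $v/|\x'|=\tanh s$.

It suffices to find a smooth function $\tau(t,s)$ with the following properties. It is $2T$-periodic in $t$, it equals a positive constant for $s\gg0$ and a negative constant for $s\ll0$, and it satisfies
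\begin{gather}
\max(\tau_s+\tau,\ \tau_s-\tau)>0,\label{INEQ}\\
\mathcal I_\pm\tau(\ell):=\int_\R\tau(\ell-\log\cosh s,\,s)\,\frac{e^{\pm s}}{\cosh^2s}\,ds=0.\label{MEANS}
\end{gather}
Below, $\Lambda$ is a large parameter, and all bounds are independent of it.

\medskip\noindent
$\bullet$ {\bf A solution of (\ref{INEQ}).}
Let $\alpha(t)=\cos(\pi t/T)-\frac12\cos(2\pi t/T)$ and $\alpha^*(t)=\alpha(t+T)$. Then $\alpha$ has mean zero, $|\alpha|\le\frac32$ and $\max(\alpha,\alpha^*)\ge\frac12$. The function $\tau_1:=\alpha e^s-\alpha^*e^{-s}$ satisfies (\ref{INEQ}), because
\begin{equation}\label{MARGIN}
\partial_s\tau_1+\tau_1=2\alpha e^s,\qquad\partial_s\tau_1-\tau_1=2\alpha^*e^{-s}.
\end{equation}
Let $\chi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $s\ge0$ put
$$\tau_2:=\tau_1+3e^s\chi(s-\Lambda),\qquad\tau_3:=\tau_2+\chi(s-\Lambda-1)(6e^{\Lambda+2}-\tau_2).$$
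Passing from $\tau_1$ to $\tau_2$ decreases neither expression in (\ref{MARGIN}). For $s\ge\Lambda+1$ the function $\tau_3$ is positive and non-decreasing in $s$, and for $s\ge\Lambda+2$ it is constant. Extend $\tau_3$ to $s<0$ by the rule $\tau_3(t,s)=-\tau_3(t+T,-s)$, which $\tau_1$ also obeys. Then $\tau_3$ is smooth and satisfies (\ref{INEQ}).

\medskip\noindent
$\bullet$ {\bf The functions $\mathcal I_\pm\tau_3$ are bounded in $C^1$.}
By symmetry it suffices to treat $\mathcal I_+$. Both $\tau_3$ and $\partial_t\tau_3$ are $O(e^{\min(|s|,\Lambda)})$. So the ranges $s\le0$ and $s\ge\Lambda$ give bounded contributions, as does the term $\alpha^*e^{-s}$ on $[0,\Lambda]$. Since
\begin{equation}\label{WEIGHT}
e^{2s}/\cosh^2s=4\tanh s+(1-\tanh s)^2,
\end{equation}
what remains is, up to a bounded term, $4\int_0^\Lambda\alpha(\ell-\log\cosh s)\tanh s\,ds$. This is bounded in $C^1$, because $\alpha$ has a periodic primitive.

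\medskip\noindent
$\bullet$ {\bf The correction.}
Let $\psi\ge0$ be smooth, $2T$-periodic, of mean one, and supported in $\{\alpha>0\}$. Let $\gamma\in C_c^\infty(0,1)$ have integral one. Put
$$k_+(t,s):=\Lambda^{-1}\psi(t)\,\gamma(s/\Lambda)\,e^s,\qquad k_-(t,s):=k_+(t+T,-s).$$
Use (\ref{WEIGHT}) and integrate by parts against the periodic primitive of $\psi-1$. This gives $\mathcal I_\pm k_\pm=4+O(1/\Lambda)$ in $C^1$. Directly from the definition, $\mathcal I_\mp k_\pm=O(1/\Lambda)$ in $C^1$.

The operators $\mathcal I_\pm$ commute with multiplication by functions of $\ell$. So, for large $\Lambda$, solving a $2\times2$ linear system yields smooth $2T$-periodic functions $c_\pm(\ell)$, bounded in $C^1$, such that
$$\tau:=\tau_3+c_+(\ell)\,k_++c_-(\ell)\,k_-$$
satisfies (\ref{MEANS}). On the support of $k_+$ one has $\tau_3=\tau_1$, $k_-=0$, and $\alpha\ge c_0$ for a constant $c_0>0$. There (\ref{MARGIN}) gives
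$$\tau_s+\tau\ge\big(2c_0-O(1/\Lambda)\big)e^s>0.$$
In the same way $\tau_s-\tau>0$ on the support of $k_-$. Elsewhere $\tau=\tau_3$. Hence $\tau$ also satisfies (\ref{INEQ}). \qed

\end{document}
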